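\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathbf K}
\newcommand{\Th}{\mathcal T_h}
\newcommand{\Fh}{\mathcal F_h}
\newcommand{\Fi}{\mathcal F_h^{\rm i}}
\newcommand{\FT}{\mathcal F_T}
\newcommand{\dT}{{\partial T}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{The number of unknowns needed on a curved face\\ in the hybrid high-order method}
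\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hybrid high-order methods of degree $k$ keep their optimal order on curved meshes when the face spaces are enriched with normal traces of polynomials. This costs up to order $k^d$ unknowns per face, against order $k^{d-1}$ on a planar face. We prove optimal energy and $L^2$ error estimates with fewer unknowns, and give matching lower bounds. Let $N$ be the dimension of the space of harmonic polynomials of degree at most $k+1$. On an arbitrary Lipschitz face $N$ unknowns suffice, and some faces need that many. On a shape-regular face of small slope, with no further smoothness, we obtain a symmetric scheme whose number of unknowns is half the rank of Green's skew form on the face. This is at most $\lfloor N/2\rfloor$, and in two dimensions it is $k+1$, as on a straight edge. No symmetric scheme that passes the patch test and keeps the usual unknowns on planar faces can use fewer. In higher dimensions the planar count is nevertheless reached, by a non-symmetric scheme, or by a symmetric one if the curvature is bounded. The diffusion tensor may jump across the curved faces.
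\medskip\\
\textbf{Key words:} hybrid high-order methods, curved meshes, error estimates, harmonic polynomials, static condensation.
\medskip\\
\textbf{MSC2010:} 65N12, 65N15, 65N30.
\end{abstract}

\section{Introduction}

High-order methods on general meshes are most useful when the geometry is complicated, and in that situation the mesh faces are seldom planar. A curved material interface has to be followed closely if the order of the method is to be preserved, and the agglomeration of a fine mesh produces faces that are merely Lipschitz.

In hybrid high-order (HHO) methods \cite{DEL,DD} the element unknowns are eliminated locally, so the size of the global system is set by the number of unknowns per face. On a planar face in $\R^d$,
\[
 M:=\binom{k+d-1}{d-1}
\]
unknowns give order $k+1$ in the energy norm and order $k+2$ in $L^2$. This article asks how many are needed on a curved face.

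One way to define unknowns on such a face is to map polynomials from a reference face. Botti and Di Pietro \cite{BD} do so for polynomial mappings, and raise the degree according to the order of the mapping. The nonconforming virtual element method of Beir\~ao da Veiga, Liu, Mascotto and Russo \cite{BLMR} keeps $M$ unknowns. Its analysis requires a parametrisation whose smoothness depends on the order of the scheme, and the method is not exact on polynomials. Another possibility is to place no unknowns on curved faces \cite{BE,DE}, in which case the polynomials on the two sides of an interface are coupled directly.

The closest work to ours is that of Yemm \cite{Y}, who takes $\PP^0+(\PP^k)^d\cdot n_F$ as the face space and proves optimal energy and $L^2$ estimates on arbitrary $C^1$ faces \cite[Theorem 6]{Y}. It is observed there that, for the Laplacian, the smaller space $\PP^0+\nabla\PP^{k+1}\cdot n_F$ is enough. Badia and Manyer \cite{BM} use this smaller space on agglomerated meshes. In both cases the bound on the dimension grows like $k^d$.

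More is known at the lowest order in three dimensions. The mimetic method of Brezzi, Lipnikov and Shashkov \cite{BLS} has one unknown on moderately curved faces and three on strongly curved ones. Pitassi et al.\ \cite{P} obtain a symmetric scheme with one unknown per face by replacing local consistency with a global condition.

Here we work at every order and in every dimension, with constructions carried out one face at a time. Let
\[
 N:=\binom{k+d}{d-1}+\binom{k+d-1}{d-1}
\]
be the dimension of the space of harmonic polynomials of degree at most $k+1$. We prove energy and $L^2$ estimates (Theorem \ref{th:error}) for four types of face space (Theorem \ref{th:faces}), which may be mixed in one mesh.
\begin{itemize}
\item Type A applies to every face, is symmetric, and has at most $N$ unknowns.
\item Type B is symmetric and has at most $\lfloor N/2\rfloor$ unknowns, which is $M$ if $d=2$.
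\item Type C has $M$ unknowns and is not symmetric. Its $L^2$ estimate requires $k\ge1$.
\item Type D has $M$ unknowns and is symmetric. Its error contains an extra term, which is of optimal order on $C^{1,1}$ surfaces for every $k$.
\end{itemize}
Types B, C and D apply to shape-regular faces whose slope is below a threshold independent of $h$. Types A, B and C are exact on polynomials of degree $k+1$. Theorem \ref{th:lower} shows that the counts for types A and B are sharp, and that the condition on the slope cannot be dropped. Table \ref{tab} compares the counts.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccccc}
\toprule
 & \cite{Y} & \cite{BM} & A & B & C, D and planar\\
\midrule
$d=2$ & $1+2\binom{k+2}{2}$ & $\binom{k+3}{2}$ & $2k+3$ & $k+1$ & $k+1$\\
$d=3$ & $1+3\binom{k+3}{3}$ & $\binom{k+4}{3}$ & $(k+2)^2$ & $\lfloor (k+2)^2/2\rfloor$ & $\binom{k+2}{2}$\\
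$d=3$, $k=3$ & 61 & 35 & 25 & 12 & 10\\
\bottomrule
\end{tabular}
\caption{Upper bounds on the number of unknowns on a curved face}\label{tab}
\end{table}

The main device is to approximate on each face a Robin trace $\K\nabla u\cdot n_F-\Sigma_Fu$ in place of the flux. The small operator $\Sigma_F$ is chosen so that the Robin trace vanishes on half of the harmonic polynomials. The other ingredients are known. We use element unknowns of degree $k+1$ with the Lehrenfeld--Sch\"oberl stabilisation \cite{LS,CDE}, and insert projections in the face integrals, as Oikawa \cite{O} does. A polynomial particular solution removes the source term, as in Trefftz methods \cite{LSt}. Absorbing a small geometric correction by coercivity goes back to \cite{BDT}, and the symplectic structure of hybrid methods is studied in \cite{MS}.

Section \ref{sec:model} defines the scheme and Section \ref{sec:error} proves the error estimates. The face spaces are constructed in Section \ref{sec:faces}, and the lower bounds are proved in Section \ref{sec:lower}. Section \ref{sec:impl} comments on implementation.

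\subsection{Model and Assumptions on the Mesh}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain and let $f\in L^2(\Omega)$. We seek $u\in H^1_0(\Omega)$ with
\begin{equation}\label{eq:pde}
 (\K\nabla u,\nabla v)_\Omega=(f,v)_\Omega\qquad\forall v\in H^1_0(\Omega).
\end{equation}
We write $(\cdot,\cdot)_X$, $\|\cdot\|_X$, $\mean{\cdot}_X$ and $h_X$ for the $L^2$ product, the $L^2$ norm, the mean value and the diameter associated with a set $X$. The degree $k\ge0$ is fixed, $\PP^l$ is the space of polynomials on $\R^d$ of degree at most $l$, and $\PP^{-1}=\{0\}$.

The elements $T\in\Th$ are finitely many disjoint Lipschitz domains whose closures cover $\ol\Omega$, and $h=\max h_T$. The faces $F\in\Fh$ are finitely many sets of positive surface measure which partition $\bigcup_T\dT$ up to a null set. Each is either an internal face, $F\in\Fi$, lying in the boundary of two elements, or a boundary face, lying in $\dT\cap\partial\Omega$ for one element. A face need not be smooth or connected. The faces of $T$ form the set $\FT$, and $n_{TF}$ is the normal pointing out of $T$.

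On each element $\K$ is a constant symmetric positive definite matrix $\K_T$, with extreme eigenvalues $\ul K_T\le\ol K_T$. We put $\alpha_T=\ol K_T/\ul K_T$ and $\tau_T=\ol K_T/h_T$. For $F\in\Fi$, let $T_F$ be an adjacent element with the smaller value of $\ul K_T$, and let $T_F'$ be the other one. We set
\[
 \ul K_F=\ul K_{T_F},\qquad n_F=n_{T_FF},\qquad \alpha_F=\max(\alpha_{T_F},\alpha_{T_F'}),\qquad [v]=v|_{T_F}-v|_{T'_F}.
\]

\begin{assumption}[Regular elements]\label{as:mesh}
There is $\varrho\in(0,\frac13]$ such that every $T\in\Th$ contains a ball of radius $\varrho h_T$ and, for all $v\in H^1(T)$,
\[
 \varrho h_T\|v\|_\dT^2\le\|v\|_T^2+h_T^2\|\nabla v\|_T^2,\qquad
 \varrho\|v-\mean v_T\|_T\le h_T\|\nabla v\|_T .
\]
\end{assumption}

These properties hold for elements connected by star-shaped sets \cite{DD,DY}, which is the setting of \cite{Y}. Nothing is assumed about the size or number of the faces, or about the relative size of neighbouring elements. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $d$, $k$ and $\varrho$.

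\begin{definition}\label{def:flat}
Let $0\le\varepsilon\le1$. A face $F\in\Fi$ is \emph{$\varepsilon$-flat} if, in some Cartesian coordinates $(x',x_d)$, it is the graph of a function $g:D\to\R$ with $g(0)=0$ and Lipschitz constant at most $\varepsilon$, the normal $n_F$ points upwards, and the domain $D\subset\R^{d-1}$ is star-shaped with respect to the ball $\{|x'|<\varrho h_F\}$.
\end{definition}

The condition on $D$ is no restriction if $d=2$. For faces which satisfy it and lie on a fixed compact $C^1$ surface, $\varepsilon\to0$ as $h_F\to0$. On a $C^{1,1}$ surface, $\varepsilon=O(h_F)$.

We use the seminorms
\[
 |v|_{\K,H^r(T)}=|\K_T^{1/2}\nabla v|_{H^{r-1}(T)^d},\qquad
 |v|_{*,T}^2=|v|_{\K,H^1(T)}^2+h_T^2|v|_{\K,H^2(T)}^2 .
\]
Assumption \ref{as:mesh} gives $|\dT|\lesssim h_T^{d-1}$ and, for $v\in H^2(T)$,
\begin{equation}\label{eq:trace}
 \|v-\mean v_T\|_\dT^2\lesssim h_T\|\nabla v\|_T^2,\qquad
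 h_T\|\K_T^{1/2}\nabla v\|_\dT^2\lesssim|v|_{*,T}^2 .
\end{equation}
Let $B_T$ be the ball of radius $2h_T$ concentric with the ball in Assumption \ref{as:mesh}. By scaling and equivalence of norms, every $w\in\PP^{k+1}$ satisfies
\begin{equation}\label{eq:inv}
 \|w\|_{L^\infty(B_T)}+h_T\|\nabla w\|_{L^\infty(B_T)}\lesssim h_T^{-d/2}\|w\|_T .
\end{equation}
Apply this to the components of $\K_T^{1/2}\nabla w$ and of $\nabla w$. Since $|w-\mean w_F|\le h_F\|\nabla w\|_{L^\infty(B_T)}$ on $F$, we obtain
\begin{equation}\label{eq:poly}
 |w|_{*,T}\lesssim|w|_{\K,H^1(T)},\qquad
 \sum_{F\in\FT}h_F^{-1}\|w-\mean w_F\|_F^2\lesssim\|\nabla w\|_T^2\qquad\forall w\in\PP^{k+1}.
\end{equation}
Finally, for $1\le l\le k+1$ and $v\in H^{l+1}(T)$, let $Q_T^lv\in\PP^l$ be the polynomial for which all derivatives of $v-Q_T^lv$ of order $0,\dots,l$ have zero mean on $T$. Repeated use of the Poincar\'e inequality gives
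\begin{equation}\label{eq:approx}
 |v-Q_T^lv|_{*,T}\lesssim h_T^l|v|_{\K,H^{l+1}(T)} .
\end{equation}

\section{Discrete Model}\label{sec:model}

A \emph{face structure} on $F\in\Fi$ consists of a finite-dimensional space $V_F\subset L^2(F)$, two projections $\pi_F,\tilde\pi_F$ of $L^2(F)$ onto $V_F$, not necessarily orthogonal, and a bounded operator $\Sigma_F$ on $L^2(F)$, with adjoint $\Sigma_F^*$. It is \emph{symmetric} if $\tilde\pi_F=\pi_F$ and $\Sigma_F^*=\Sigma_F$, and then all tildes below can be ignored. On boundary faces we set $V_F=\{0\}$, $\Sigma_F=0$ and $\pi_F=\tilde\pi_F=I$, the identity.

Let $\Sigma_{TF}=\Sigma_F$ if $T=T_F$, and $\Sigma_{TF}=-\Sigma_F$ otherwise. The Robin traces $\phi_Tw,\tilde\phi_Tw\in L^2(\dT)$ of $w\in H^2(T)$ are
\begin{equation}\label{eq:robin}
 (\phi_Tw)|_F=\K_T\nabla w\cdot n_{TF}-\Sigma_{TF}w,\qquad
 (\tilde\phi_Tw)|_F=\K_T\nabla w\cdot n_{TF}-\Sigma_{TF}^*w .
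\end{equation}
For $F\in\Fi$ we write $\phi_F$ and $\tilde\phi_F$ for these traces taken from $T_F$. We also put
\[
 \Lambda_F=(\ker\pi_F)^\perp,\qquad\tilde\Lambda_F=(\ker\tilde\pi_F)^\perp,\qquad
 \HH_T=\{q\in\PP^{k+1}:\nabla\cdot\K_T\nabla q=0\}.
\]
Orthogonal complements, distances and operator norms on a face refer to $L^2(F)$. In the next assumption $\theta\in(0,1]$ is a constant, depending only on $d$, $k$ and $\varrho$, which is fixed in the proof of Lemma \ref{lem:coer}.

\begin{assumption}[Face structures]\label{as:face}
For each $F\in\Fi$ the following hold, with some $\kappa_F\ge0$.
\begin{enumerate}
\item \emph{Stability.} We have $1\in V_F$, $\Sigma_F1=\Sigma_F^*1=0$ and
\[
 \|\pi_F\|,\|\tilde\pi_F\|\le3,\qquad\alpha_F\|\pi_F-\tilde\pi_F\|\le\theta,\qquad h_F\|\Sigma_F\|\le\theta\ul K_F .
\]
Moreover $\Sigma_F=0$ unless $F$ is $1$-flat.
\item \emph{Consistency.} For all $q\in\HH_{T_F}$,
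\begin{equation}\label{eq:cons}
 \dist(\phi_Fq,\Lambda_F)\le\kappa_F\ul K_Fh_F^{k+1}|F|^{1/2}|\nabla^{k+1}q| .
\end{equation}
\item \emph{Adjoint consistency} (required only for the $L^2$ estimate). For all $q\in\PP^1$, the bound \eqref{eq:cons} also holds for $\dist(\tilde\phi_Fq,\tilde\Lambda_F)$.
\end{enumerate}
\end{assumption}

The number of unknowns is governed by Green's skew form
\begin{equation}\label{eq:omega}
 \omega_F(p,q)=\int_F\big(q\,\K_{T_F}\nabla p-p\,\K_{T_F}\nabla q\big)\cdot n_F,\qquad p,q\in\HH_{T_F}.
\end{equation}

\begin{theorem}[Face spaces]\label{th:faces}
Every $F\in\Fi$ has a structure satisfying Assumption \ref{as:face} of the following type.
\begin{itemize}
\item[\rm(A)] It is symmetric, $\kappa_F=0$, and $\dim V_F\le N$.
\end{itemize}
There are $\varepsilon_0,C_0>0$, depending only on $d$, $k$, $\varrho$ and an upper bound for $\alpha_F$, such that an $\varepsilon$-flat face with $\varepsilon\le\varepsilon_0$ also has such a structure of each of the following types.
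\begin{itemize}
\item[\rm(B)] It is symmetric, $\kappa_F=0$, and $M\le\dim V_F=\frac12\rank\omega_F\le\lfloor N/2\rfloor$.
\item[\rm(C)] $\kappa_F=0$ and $\dim V_F=M$. Adjoint consistency is asserted only for $k\ge1$.
\item[\rm(D)] It is symmetric, $\kappa_F=C_0\,\varepsilon/h_F$, and $\dim V_F=M$.
\end{itemize}
\end{theorem}

The proof is given in Section \ref{sec:faces}. The local space of unknowns is
\[
 \ul U_T=\PP^{k+1}\times\prod_{F\in\FT}V_F .
\]
For the analysis we also need the space $\ul X_T$ in which $\PP^{k+1}$ is replaced by $H^2(T)$. For $\ul v=(v_T,(v_F)_F)\in\ul X_T$, define the boundary differences
\[
 (\delta_T\ul v)|_F=v_F-\pi_Fv_T,\qquad(\tilde\delta_T\ul v)|_F=v_F-\tilde\pi_Fv_T .
\]
For $\mu\in L^2(\dT)$, let $L_T\mu,\tilde L_T\mu\in\PP^{k+1}$ have zero mean on $T$ and satisfy
\begin{equation}\label{eq:lift}
 (\K_T\nabla L_T\mu,\nabla w)_T=(\mu,\phi_Tw)_\dT,\qquad
 (\K_T\nabla\tilde L_T\mu,\nabla w)_T=(\mu,\tilde\phi_Tw)_\dT
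\end{equation}
for all $w\in\PP^{k+1}$. These problems are solvable because $\phi_T1=\tilde\phi_T1=0$. The potential reconstructions are $p_T\ul v=v_T+L_T\delta_T\ul v$ and $\tilde p_T\ul v=v_T+\tilde L_T\tilde\delta_T\ul v$, and the local form on $\ul U_T$ is
\begin{equation}\label{eq:aT}
 a_T(\ul u,\ul v)=(\K_T\nabla\tilde p_T\ul u,\nabla p_T\ul v)_T+\tau_T(\tilde\delta_T\ul u,\delta_T\ul v)_\dT-\sum_{F\in\FT}(\Sigma_{TF}u_T,v_T)_F .
\end{equation}
Expanding the first term with \eqref{eq:lift} gives
\begin{equation}\label{eq:aText}
\begin{aligned}
 a_T(\ul u,\ul v)={}&(\K_T\nabla u_T,\nabla v_T)_T-\sum_{F\in\FT}(\Sigma_{TF}u_T,v_T)_F
 +(\phi_Tu_T,\delta_T\ul v)_\dT+(\tilde\delta_T\ul u,\tilde\phi_Tv_T)_\dT\\
 &+(\K_T\nabla\tilde L_T\tilde\delta_T\ul u,\nabla L_T\delta_T\ul v)_T+\tau_T(\tilde\delta_T\ul u,\delta_T\ul v)_\dT .
\end{aligned}
\end{equation}
We use \eqref{eq:aText} to extend $a_T$ to $\ul X_T$, and we set
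\[
 \|\ul v\|_{1,T}^2=|v_T|_{\K,H^1(T)}^2+\tau_T\|\delta_T\ul v\|_\dT^2,\qquad
 \|\ul v\|_{*,T}^2=|v_T|_{*,T}^2+\tau_T\|\delta_T\ul v\|_\dT^2 .
\]
By \eqref{eq:poly}, these two seminorms are equivalent on $\ul U_T$.

\begin{lemma}[Boundedness and coercivity]\label{lem:coer}
We have $|a_T(\ul u,\ul v)|\lesssim\|\ul u\|_{*,T}\|\ul v\|_{*,T}$ on $\ul X_T$. If $\theta$ is small enough, then $\|\ul v\|_{1,T}^2\lesssim a_T(\ul v,\ul v)$ on $\ul U_T$.
\end{lemma}

\begin{proof}
The hidden constants in this proof do not depend on $\theta$. Let $w,w'\in H^2(T)$. If $\Sigma_F\ne0$, then $F$ is $1$-flat. The Poincar\'e inequality on the star-shaped domain $D$ then gives $\|w-\mean w_F\|_F\lesssim h_F\|\nabla w\|_F$, first for smooth $w$ and then by density. As $\Sigma_F$ and $\Sigma_F^*$ vanish on constants and $\ul K_F\le\ul K_T$,
\[
 \|\Sigma_Fw\|_F+\|\Sigma_F^*w\|_F\lesssim\theta\ul K_T\|\nabla w\|_F,\qquad
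 |(\Sigma_Fw,w')_F|\lesssim\theta\ul K_Th_F\|\nabla w\|_F\|\nabla w'\|_F .
\]
Summing over the faces and using \eqref{eq:trace}, we find
\begin{gather}
 \|\phi_Tw\|_\dT\lesssim\tau_T^{1/2}|w|_{*,T},\qquad
 \|(\phi_T-\tilde\phi_T)w\|_\dT\lesssim\theta\tau_T^{1/2}|w|_{*,T},\label{eq:phib}\\
 \sum_{F\in\FT}|(\Sigma_{TF}w,w')_F|\lesssim\theta|w|_{*,T}|w'|_{*,T}.\label{eq:sigb}
\end{gather}
It follows from \eqref{eq:lift}, \eqref{eq:phib} and \eqref{eq:poly} that
\[
 |L_T\mu|_{\K,H^1(T)}\lesssim\tau_T^{1/2}\|\mu\|_\dT,\qquad
 |(L_T-\tilde L_T)\mu|_{\K,H^1(T)}\lesssim\theta\tau_T^{1/2}\|\mu\|_\dT .
\]
Since $\pi_F-\tilde\pi_F$ vanishes on constants, \eqref{eq:trace} also gives
\[
 \tau_T\|(\delta_T-\tilde\delta_T)\ul v\|_\dT^2\le\theta^2\alpha_T^{-2}\tau_T\|v_T-\mean{v_T}_T\|_\dT^2\lesssim\theta^2|v_T|_{\K,H^1(T)}^2 .
\]
These estimates bound every term of \eqref{eq:aText}. For $\ul v\in\ul U_T$ they show in addition that $|\tilde p_T\ul v-p_T\ul v|_{\K,H^1(T)}\lesssim\theta\|\ul v\|_{1,T}$. Hence, by \eqref{eq:aT},
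\[
 a_T(\ul v,\ul v)\ge|p_T\ul v|_{\K,H^1(T)}^2+\tau_T\|\delta_T\ul v\|_\dT^2-C\theta\|\ul v\|_{1,T}^2 .
\]
Because $v_T=p_T\ul v-L_T\delta_T\ul v$, the first two terms add up to at least $c\|\ul v\|_{1,T}^2$. Here $c,C>0$ depend only on $d$, $k$ and $\varrho$, and we fix $\theta=\min(1,c/(2C))$.
\end{proof}

\subsection{Global Space and HHO Scheme}

Let $\ul U_h=\prod_{T\in\Th}\PP^{k+1}\times\prod_{F\in\Fh}V_F$, and define $\ul X_h$ in the same way with $H^2(T)$. The element components of $\ul v$ form a function $v_h$ on $\Omega$. We put $a_h=\sum_Ta_T$, and define $\|\cdot\|_{1,h}$ and $\|\cdot\|_{*,h}$ by summing squares.

Assumption \ref{as:face} concerns only $\K$-harmonic polynomials, so the right-hand side has to supply the rest of the flux. Take Cartesian coordinates $y$, centred in $T$, in which $\K_T$ is diagonal with first entry $\ol K_T$. Then $\nabla\cdot\K_T\nabla=\ol K_T(\partial_1^2+\Delta')$, where $\Delta'=\sum_{i\ge2}c_i\partial_i^2$ and $0<c_i\le1$. Let $\mathcal J$ denote double integration in $y_1$ from $0$, and set
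\[
 R_Tr=-\ol K_T^{-1}\sum_{j\ge0}(-1)^j\mathcal J^{j+1}(\Delta')^jr,\qquad r\in\PP^{k-1}.
\]
The sum is finite, and it telescopes when $\partial_1^2+\Delta'$ is applied. The operator $\ol K_TR_T$ raises the degree of a homogeneous polynomial by two, and its matrix in the monomial basis is bounded in terms of $d$ and $k$. Therefore, by \eqref{eq:inv},
\begin{equation}\label{eq:R}
 -\nabla\cdot\K_T\nabla R_Tr=r,\qquad|R_Tr|_{*,T}\lesssim h_T\ol K_T^{-1/2}\|r\|_T .
\end{equation}
In particular $\dim\HH_T=\dim\PP^{k+1}-\dim\PP^{k-1}=N$.

Let $\Pi_T$ be the $L^2(T)$-orthogonal projector onto $\PP^{k-1}$, and let $w_T=R_T\Pi_Tf$. The discrete solution $\ul u_h\in\ul U_h$ is defined by
\begin{equation}\label{eq:scheme}
 a_h(\ul u_h,\ul v)=\ell_h(\ul v):=(f,v_h)_\Omega+\sum_{F\in\Fi}\big(\phi_Fw_{T_F},(I-\pi_F)[v_h]\big)_F\qquad\forall\ul v\in\ul U_h .
\end{equation}

\begin{lemma}
Problem \eqref{eq:scheme} has a unique solution, and the element unknowns can be eliminated element by element. If all face structures are symmetric, then $a_h$ is symmetric positive definite on $\ul U_h$.
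\end{lemma}

\begin{proof}
If $\|\ul v\|_{1,T}=0$, then $v_T$ is constant and $v_F=v_T$ for all $F\in\FT$. If this holds on every element, then $v_h$ is a piecewise constant function in $H^1_0(\Omega)$, so $\ul v=0$. Thus $\|\cdot\|_{1,h}$ is a norm, and Lemma \ref{lem:coer} gives unique solvability. Likewise $a_T$ is coercive on the vectors whose face components vanish, so the element blocks are invertible. Symmetry is read off \eqref{eq:aT}.
\end{proof}

\section{Error estimates}\label{sec:error}

Let $u$ solve \eqref{eq:pde}, and suppose that $u|_T\in H^{k+2}(T)$ for all $T\in\Th$. We put $\kappa=\max_F\kappa_F$ and
\begin{gather*}
 \hat u=\big((u|_T)_T,(\tilde\pi_Fu)_F\big)\in\ul X_h,\qquad
 \ul I_hu=\big((Q_T^{k+1}u)_T,(\tilde\pi_Fu)_F\big)\in\ul U_h,\\
 E_T(u)^2=\alpha_T|u|_{\K,H^{k+2}(T)}^2+\kappa^2|u|_{\K,H^{k+1}(T)}^2 .
\end{gather*}

\begin{theorem}[Consistency error]\label{th:cons}
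For $\ul v\in\ul U_h$, let $\mathcal E_h(\ul v)=a_h(\hat u,\ul v)-\ell_h(\ul v)$. Then
\[
 |\mathcal E_h(\ul v)|\lesssim\Big(\sum_{T\in\Th}h_T^{2k+2}E_T(u)^2\Big)^{1/2}\|\ul v\|_{1,h}.
\]
\end{theorem}

\begin{theorem}[Energy and $L^2$ error estimates]\label{th:error}
Let Assumptions \ref{as:mesh} and \ref{as:face} hold, for instance with one of the structures of Theorem \ref{th:faces} on each internal face. Let $\ul u_h$ solve \eqref{eq:scheme}.
\begin{itemize}
\item \emph{Energy estimate.} With $\nabla_h$ the broken gradient,
\begin{equation}\label{eq:energy}
 \|\ul u_h-\ul I_hu\|_{1,h}+\|\K^{1/2}\nabla_h(u-u_h)\|_\Omega\lesssim\Big(\sum_{T\in\Th}h_T^{2k+2}E_T(u)^2\Big)^{1/2}.
\end{equation}
\item \emph{$L^2$ estimate.} Suppose that adjoint consistency holds, and that for every source $\chi\in L^2(\Omega)$ the solution $z$ of \eqref{eq:pde} satisfies $\|z\|_{H^2(\Th)}\le C_{\rm reg}\|\chi\|_\Omega$ in the broken $H^2$ norm. Then
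\begin{equation}\label{eq:L2}
 \|u-u_h\|_\Omega\le Ch^{k+2}\big(|u|_{H^{k+2}(\Th)}+\kappa|u|_{H^{k+1}(\Th)}\big),
\end{equation}
where $C$ depends only on $d$, $k$, $\varrho$, $C_{\rm reg}$, the extreme eigenvalues of $\K$ and an upper bound for $\kappa$.
\end{itemize}
\end{theorem}

\begin{remark}
With types A, B and C we have $\kappa=0$. The right-hand side of \eqref{eq:energy} is then that of \cite[Theorem 6]{Y} with $\alpha_T$ replaced by $\alpha_T^{1/2}$, and the hidden constant does not depend on $\K$ or on the curvature of the faces. With type D on a fixed $C^{1,1}$ surface, $\kappa$ is bounded independently of $h$. The regularity assumed in \eqref{eq:L2} holds in particular when $\Omega$ is convex and $\K$ is constant.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:cons}]
Since $\tilde\delta_T\hat u=0$, integration by parts in \eqref{eq:aText} gives, for $\ul v\in\ul X_T$,
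\begin{equation}\label{eq:local}
 a_T(\hat u,\ul v)=(f,v_T)_T+\sum_{F\in\FT}\big(\phi_Tu,\,v_F+(I-\pi_F)v_T\big)_F .
\end{equation}
Boundary faces contribute nothing. On an internal face both $u$ and $\K\nabla u\cdot n_F$ are single-valued, so the Robin traces of $u$ from the two sides are opposite. The terms in $v_F$ therefore cancel in the sum over $T$, and
\begin{equation}\label{eq:E}
 \mathcal E_h(\ul v)=\sum_{F\in\Fi}\big(\phi_F(u-w_{T_F}),(I-\pi_F)[v_h]\big)_F .
\end{equation}
Let $r_F=\dist(\phi_F(u-w_{T_F}),\Lambda_F)$. We claim that
\begin{equation}\label{eq:res}
 \sum_{F:\,T_F=T}r_F^2\lesssim\ul K_Th_T^{2k+1}E_T(u)^2 .
\end{equation}
Write $p=Q_T^{k+1}u$ and $\eta=u-p$. By \eqref{eq:R}, the polynomial $q=p+R_T(\nabla\cdot\K_T\nabla p)$ belongs to $\HH_T$, and
\[
 \zeta:=u-w_T-q=\eta+R_T\Pi_T(\nabla\cdot\K_T\nabla\eta).
\]
As $\|\nabla\cdot\K_T\nabla\eta\|_T\lesssim\ol K_T^{1/2}|\eta|_{\K,H^2(T)}$, the bound in \eqref{eq:R} gives $|\zeta|_{*,T}\lesssim|\eta|_{*,T}$. Thus, by \eqref{eq:phib} and \eqref{eq:approx},
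\[
 \|\phi_T\zeta\|_\dT^2\lesssim\ol K_Th_T^{2k+1}|u|_{\K,H^{k+2}(T)}^2 .
\]
Next, $|\nabla^{k+1}q|\lesssim|\nabla^{k+1}p|$ because $R_T$ respects homogeneity, and $\nabla^{k+1}p=\mean{\nabla^{k+1}u}_T$. So \eqref{eq:cons} and $h_T|\dT|\lesssim|T|$ give
\[
 \sum_{F:\,T_F=T}\dist(\phi_Fq,\Lambda_F)^2\lesssim\kappa^2\ul K_T^2h_T^{2k+1}|u|_{H^{k+1}(T)}^2\lesssim\kappa^2\ul K_Th_T^{2k+1}|u|_{\K,H^{k+1}(T)}^2 .
\]
The last two displays prove \eqref{eq:res}.

The operator $I-\pi_F$ vanishes on constants, has norm at most $4$, and has range orthogonal to $\Lambda_F$. Using $\ul K_F\le\ul K_T$ for both elements adjacent to $F$, we deduce from \eqref{eq:E} that
\[
 |\mathcal E_h(\ul v)|\lesssim\Big(\sum_{F\in\Fi}\frac{h_F}{\ul K_F}r_F^2\Big)^{1/2}
 \Big(\sum_{T\in\Th}\sum_{F\in\FT}\frac{\ul K_T}{h_F}\|v_T-\mean{v_T}_F\|_F^2\Big)^{1/2}.
\]
The first factor is bounded by \eqref{eq:res} and $h_F\le h_{T_F}$, and the second by \eqref{eq:poly}.
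\end{proof}

\begin{proof}[Proof of Theorem \ref{th:error}]
If $\eta\in H^2(T)$ has zero mean, then $\tau_T\|\eta\|_\dT^2\lesssim\alpha_T|\eta|_{*,T}^2$ by \eqref{eq:trace}. Hence
\begin{equation}\label{eq:interp}
 \|(v-Q_T^lv,0)\|_{*,T}\lesssim\alpha_T^{1/2}h_T^l|v|_{\K,H^{l+1}(T)} .
\end{equation}
With $l=k+1$ this bounds $\|\hat u-\ul I_hu\|_{*,h}$. For $\ul e=\ul u_h-\ul I_hu$, Lemma \ref{lem:coer} gives
\[
 \|\ul e\|_{1,h}^2\lesssim a_h(\ul e,\ul e)=a_h(\hat u-\ul I_hu,\ul e)-\mathcal E_h(\ul e).
\]
By boundedness and Theorem \ref{th:cons}, the right-hand side of \eqref{eq:energy} bounds $\|\ul e\|_{1,h}$, and hence $\|\ul e\|_{*,h}$. By the triangle inequality it also bounds $\|\hat u-\ul u_h\|_{*,h}$. This proves \eqref{eq:energy}.

For the $L^2$ estimate, let $C$ be a generic constant of the kind stated, and let $U$ denote the bracket in \eqref{eq:L2}. Let $z$ solve \eqref{eq:pde} with source $\chi=u-u_h$, and set
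\[
 \check z=\big((z|_T)_T,(\pi_Fz)_F\big),\qquad\ul z=\big((Q_T^1z)_T,(\pi_Fz)_F\big)\in\ul U_h .
\]
Since $\delta_T\check z=0$, the computation leading to \eqref{eq:local}, applied to the second argument, gives
\[
 a_h(\ul v,\check z)=(\chi,v_h)_\Omega+\sum_{F\in\Fi}\big(\tilde\phi_Fz,(I-\tilde\pi_F)[v_h]\big)_F\qquad\forall\ul v\in\ul X_h .
\]
We choose $\ul v=\hat u-\ul u_h$ and use \eqref{eq:scheme} to obtain
\begin{equation}\label{eq:dual}
 \|\chi\|_\Omega^2=a_h(\hat u-\ul u_h,\check z-\ul z)+\mathcal E_h(\ul z)-\sum_{F\in\Fi}\big(\tilde\phi_Fz,(I-\tilde\pi_F)[\chi]\big)_F .
\end{equation}
It suffices to bound each of the three terms by $Ch^{k+2}U\|z\|_{H^2(\Th)}$.

For the first term, use boundedness, the estimate of $\|\hat u-\ul u_h\|_{*,h}$ and \eqref{eq:interp} with $l=1$.

For the second, use $[z_h]=[z_h-z]$ in \eqref{eq:E}. By \eqref{eq:res}, \eqref{eq:trace} and \eqref{eq:approx},
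\[
 |\mathcal E_h(\ul z)|\le C\Big(\sum_{F\in\Fi}r_F^2\Big)^{1/2}\Big(\sum_{T\in\Th}\|z-Q_T^1z\|_\dT^2\Big)^{1/2}\le Ch^{k+1/2}U\,h^{3/2}\|z\|_{H^2(\Th)} .
\]

For the third, write $z=(z-Q_T^1z)+Q_T^1z$ on $T=T_F$. Apply \eqref{eq:phib} and \eqref{eq:approx} to the first part, and adjoint consistency to the second. The latter contributes nothing if $k\ge1$. If $k=0$, we use $\nabla Q_T^1z=\mean{\nabla z}_T$ and $h_T|\dT|\lesssim|T|$. In both cases
\[
 \sum_{F:\,T_F=T}\dist(\tilde\phi_Fz,\tilde\Lambda_F)^2\le Ch_T\|z\|_{H^2(T)}^2 .
\]
Since $I-\tilde\pi_F$ vanishes on constants, \eqref{eq:trace} and \eqref{eq:energy} give
\[
 \sum_{F\in\Fi}\|(I-\tilde\pi_F)[\chi]\|_F^2\le Ch\|\nabla_h\chi\|_\Omega^2\le Ch^{2k+3}U^2 .
\]
The Cauchy--Schwarz inequality now bounds the third term of \eqref{eq:dual}.
\end{proof}

\section{Analysis of the face spaces}\label{sec:faces}

This section proves Theorem \ref{th:faces}. Fix $F\in\Fi$, and write $\K=\K_{T_F}$, $\HH=\HH_{T_F}$, $\omega=\omega_F$ and $Bq=\K\nabla q\cdot n_F$.

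For type A we take $\Sigma_F=0$ and
\[
 V_F=\PP^0+B\HH,
\]
with $\pi_F=\tilde\pi_F$ the orthogonal projector. Then $\Lambda_F=\tilde\Lambda_F=V_F$. As $\PP^1\subset\HH$, Assumption \ref{as:face} holds with $\kappa_F=0$. Since $B1=0$, we have $\dim V_F\le N$.

From now on $F$ is $\varepsilon$-flat. We rescale so that $h_F=1$ and $\ul K_F=1$, and identify functions on $F$ with functions on $D$. Constants $C$, and those implied by $O(\cdot)$, depend only on $d$, $k$, $\varrho$ and an upper bound for $\alpha_F$. We take $\varepsilon$ small in terms of the same quantities. Let $\PP^l(D)$ denote the polynomials of degree at most $l$ in $x'$.

The Cauchy data of $q\in\HH$ on the hyperplane $x_d=0$ are
\[
 a(q)=q(\cdot,0)\in\PP^{k+1}(D),\qquad b(q)=(\K\nabla q)_d(\cdot,0)\in\PP^k(D).
\]
Write $q=\sum_jx_d^jq_j(x')$. Since $\K_{dd}\ge1$, the data determine $q_0$ and $q_1$, and the equation $\nabla\cdot\K\nabla q=0$ determines $q_{j+2}$ from $q_j$ and $q_{j+1}$. So $(a,b)$ is an isomorphism of $\HH$ onto $\PP^{k+1}(D)\times\PP^k(D)$. As $D$ lies between the balls of radii $\varrho$ and $1$, the norm
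\[
 \|q\|^2:=\|a(q)\|_D^2+\|b(q)\|_D^2
\]
is uniformly equivalent to the Euclidean norm of the coefficients of $q$. On $F$ we have $|x_d|\le\varepsilon$, the normal is within $\varepsilon$ of the vertical, and the surface measure is $(1+O(\varepsilon^2))\,dx'$. Therefore
\begin{gather}
 \|q-a(q)\|_F+\|Bq-b(q)\|_F\le C\varepsilon\|q\|,\label{eq:near}\\
 \omega(p,q)=(b(p),a(q))_D-(a(p),b(q))_D+O(\varepsilon)\|p\|\|q\| .\label{eq:omnear}
\end{gather}

Let $\psi_1,\dots,\psi_M$ be an $L^2(D)$-orthonormal basis of $\PP^k(D)$ with $\psi_1$ constant. Let $e_i,o_i\in\HH$ have Cauchy data $(\psi_i,0)$ and $(0,\psi_i)$, and put
\[
 \mathcal O=\spn\{o_i\},\qquad\mathcal S=\spn\{e_i,o_i\}=\{q\in\HH:a(q)\in\PP^k(D)\}.
\]
A subspace $Z\subset\HH$ is \emph{isotropic} if $\omega$ vanishes on $Z\times Z$. The next lemma is a symplectic Gram--Schmidt process.

\begin{lemma}[Harmonic polynomials with small flux]\label{lem:iso}
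There is an isotropic subspace $Z_0$, containing the constants, such that $\mathcal S=Z_0\oplus\mathcal O$. The space $Y=\{y\in\HH:\omega(y,z)=0\ \forall z\in Z_0\}$ contains $Z_0$, satisfies $\HH=Y\oplus\mathcal O$, and
\begin{equation}\label{eq:Y}
 \|y\|\le2\|y\|_F,\qquad\|By\|_F\le C\varepsilon\|y\|_F\qquad\forall y\in Y .
\end{equation}
\end{lemma}

\begin{proof}
We construct $z_j\in e_j+\mathcal O$ with $\|z_j-e_j\|=O(\varepsilon)$ and $\omega(z_j,z_l)=0$ for $l<j$. Take $z_1=e_1$, which is constant. Given $z_1,\dots,z_{j-1}$, we seek $z_j=e_j+\sum_{i<j}c_io_i$ with
\[
 \sum_{i<j}c_i\,\omega(o_i,z_l)=-\omega(e_j,z_l),\qquad l<j .
\]
By \eqref{eq:omnear}, the matrix is $I+O(\varepsilon)$ and the right-hand side is $O(\varepsilon)$. So there is a solution with $c_i=O(\varepsilon)$. Let $Z_0=\spn\{z_1,\dots,z_M\}$.

The matrix $(\omega(o_i,z_l))_{i,l\le M}$ is also $I+O(\varepsilon)$, which gives $\HH=Y\oplus\mathcal O$. For $y\in Y$ and each $l$,
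\[
 0=\omega(y,z_l)=(b(y),\psi_l)_D+O(\varepsilon)\|y\| .
\]
Hence $\|b(y)\|_D\le C\varepsilon\|y\|$. With \eqref{eq:near} this gives $\|By\|_F\le C\varepsilon\|y\|$ and $\|y\|\le\|y\|_F+C\varepsilon\|y\|$, and \eqref{eq:Y} follows.
\end{proof}

\begin{lemma}[The Robin operator]\label{lem:sigma}
Let $Z,Z'$ be subspaces of $Y$ such that $\omega$ vanishes on $Z\times Z'$. There is an operator $\Sigma$ on $L^2(F)$, self-adjoint if $Z=Z'$, with $\|\Sigma\|\le C\varepsilon$ and
\[
 \Sigma z=Bz\quad\forall z\in Z,\qquad\Sigma^*z'=Bz'\quad\forall z'\in Z' .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Y} we may identify $Y$ with the space of its traces on $F$. Let $P,P'$ be the orthogonal projectors of $L^2(F)$ onto $Z,Z'$, and let $A=BP$ and $A'=BP'$. Their norms are $O(\varepsilon)$, again by \eqref{eq:Y}. The hypothesis says that $(Av,P'v')_F=(Pv,A'v')_F$ for all $v,v'$, that is, $A^*P'=PA'$. Define
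\begin{equation}\label{eq:Sigma}
 \Sigma=A+(A')^*(I-P).
\end{equation}
Then $\Sigma P=A$ and $\Sigma^*P'=PA'+(I-P)A'=A'$. If $Z=Z'$, then $\Sigma=A+A^*-A^*P$, and $A^*P=PA$ is self-adjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:faces} for types B, C and D]
We take $\Sigma_F$ from Lemma \ref{lem:sigma}, with
\begin{itemize}
\item[(B)] $Z=Z'$ a maximal isotropic subspace containing $Z_0$, which necessarily lies in $Y$;
\item[(C)] $Z=Y$ and $Z'=Z_0$;
\item[(D)] $Z=Z'=Z_0$.
\end{itemize}
In each case $\phi_F$ vanishes on $Z$, $\tilde\phi_F$ vanishes on $Z'$, $\Sigma_F1=\Sigma_F^*1=0$ and $\|\Sigma_F\|\le C\varepsilon\le\theta$.

By \eqref{eq:near}, both $\phi_Fo_i$ and $\tilde\phi_Fo_i$ equal $\psi_i+O(\varepsilon)$ in $L^2(F)$. So the conditions
\begin{equation}\label{eq:oblique}
 (v-\pi^0v,\phi_Fo_i)_F=0,\qquad(v-\tilde\pi^0v,\tilde\phi_Fo_i)_F=0,\qquad1\le i\le M,
\end{equation}
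define projections $\pi^0,\tilde\pi^0$ onto $\PP^k(D)$. Each is within $O(\varepsilon)$ of the orthogonal projector, so they satisfy the bounds in item 1 of Assumption \ref{as:face}, and $\|I-\pi^0\|\le2$.

\emph{Type C.} Take $V_F=\PP^k(D)$, $\pi_F=\pi^0$ and $\tilde\pi_F=\tilde\pi^0$. By Lemma \ref{lem:iso},
\[
 \Lambda_F=\phi_F\mathcal O=\phi_F\HH,\qquad\tilde\Lambda_F=\tilde\phi_F\mathcal O=\tilde\phi_F\mathcal S .
\]
This gives consistency with $\kappa_F=0$. If $k\ge1$, then $\PP^1\subset\mathcal S$ and adjoint consistency follows.

\emph{Type D.} Take $V_F=\PP^k(D)$ and $\pi_F=\tilde\pi_F=\pi^0$, so that $\Lambda_F=\phi_F\mathcal S$. Given $q\in\HH$, let $a_{\rm top}$ be the homogeneous part of degree $k+1$ of $a(q)$, and let $e\in\HH$ have Cauchy data $(a_{\rm top},0)$. Then $q-e\in\mathcal S$. By \eqref{eq:near},
\[
 \dist(\phi_Fq,\Lambda_F)\le\|Be\|_F+\|\Sigma_Fe\|_F\le C\varepsilon\|e\|\le C\varepsilon|\nabla^{k+1}q| .
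\]
In the original variables this bound is $C\varepsilon\ul K_Fh_F^k|F|^{1/2}|\nabla^{k+1}q|$, which is \eqref{eq:cons} with $\kappa_F=C_0\varepsilon/h_F$. For a symmetric structure, adjoint consistency is a special case of consistency.

\emph{Type B.} Let $W$ be the orthogonal complement of $\phi_F\mathcal O$ in $\phi_F\HH$, and let $P_W$ be the orthogonal projector onto it. Take
\[
 V_F=\PP^k(D)+W,\qquad\pi_F=\tilde\pi_F=\pi^0+P_W(I-\pi^0).
\]
Since $\pi^0$ vanishes on $W$, the sum is direct and $\pi_F$ is a projection onto $V_F$. The identity $I-\pi_F=(I-P_W)(I-\pi^0)$ shows that $\|\pi_F\|\le3$, and that the range of $I-\pi_F$ is orthogonal to both $W$ and $\phi_F\mathcal O$. Hence $\phi_F\HH\subset\Lambda_F$, and we may take $\kappa_F=0$.

It remains to compute $\dim V_F=M+\dim W=\dim\phi_F\HH$. A maximal isotropic subspace of a skew form has codimension equal to half the rank, so $\dim\phi_F\HH\le\frac12\rank\omega$. Conversely, $\omega(p,q)=(\phi_Fp,q)_F-(p,\phi_Fq)_F$ because $\Sigma_F$ is self-adjoint, so $\rank\omega\le2\dim\phi_F\HH$. Finally, $\rank\omega$ is even and at most $N$.
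\end{proof}

\begin{remark}[Faces of arbitrary shape]\label{rem:shape}
If only \eqref{eq:energy} is wanted and symmetry is not required, then $M$ unknowns suffice without any condition on $D$. Suppose only that, in the original variables, $|x_d|\le\varepsilon h_F$ on $F$ and $n_F$ is within $\varepsilon$ of the vertical. Let $\pi_F=\tilde\pi_F$ be the orthogonal projector onto the polynomials of degree at most $k$ in $x'$. In \eqref{eq:robin}, \eqref{eq:aT} and \eqref{eq:aText}, replace both $\Sigma_{TF}w$ and $\Sigma_{TF}^*w$ by $(I-\pi_F)(\K_T\nabla w\cdot n_{TF})$.

The Robin traces become $\pi_F(\K_T\nabla w\cdot n_{TF})$. So \eqref{eq:phib} and \eqref{eq:E} remain true, and $F$ contributes nothing to \eqref{eq:E}. By \eqref{eq:trace}, such faces satisfy \eqref{eq:sigb} with $\alpha_T^{1/2}$ in place of $\theta$. Together with \eqref{eq:approx}, this leaves the bound on $a_h(\hat u-\ul I_hu,\ul e)$ unchanged. For polynomial $w$, compare $\K_T\nabla w\cdot n_F$ with $(\K_T\nabla w)_d(\cdot,0)\in V_F$ using \eqref{eq:inv}. This improves the factor to $\varepsilon\alpha_T^{1/2}$, so coercivity persists when $\varepsilon\alpha_F^{1/2}$ is small.
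\end{remark}

\section{Lower bounds on the number of unknowns}\label{sec:lower}

Let $\K$ be the identity, let $f=0$, and let $\HH$ be the space of harmonic polynomials of degree at most $k+1$. Consider an element $T$ whose faces are all internal, and consist of one face $F$ and $J\ge0$ planar faces $F_1,\dots,F_J$. The planar faces carry the usual unknowns $\PP^k(F_j)$, with orthogonal projectors $\pi_{F_j}$.

After static condensation, a hybrid scheme with $m$ unknowns on $F$ is described on $T$ by a bilinear form $A_T$ on $\R^m\times\prod_j\PP^k(F_j)$. We make no assumption on how $A_T$ is obtained. We say that it \emph{passes the patch test} if there is a linear map $I_F:\HH\to\R^m$ such that $q\mapsto I_Tq:=(I_Fq,(\pi_{F_j}q)_j)$ is injective and
\begin{equation}\label{eq:patch}
 A_T\big(I_Tq,(0,(v_j)_j)\big)=\sum_{j=1}^J(\nabla q\cdot n_{TF_j},v_j)_{F_j}\qquad\forall q\in\HH,\ v_j\in\PP^k(F_j).
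\end{equation}
Injectivity means that $q$ can be recovered from its face unknowns. Equation \eqref{eq:patch} means that $q$ satisfies the discrete equations on the faces $F_j$ when the neighbours across them are ordinary HHO elements.

On a planar face, type A gives $V_{F_j}=\PP^k(F_j)$. With this choice, and type A, B or C on $F$, the computation \eqref{eq:local} gives $a_T(\hat q,\ul v)=\sum_{F'\in\FT}(\phi_Tq,v_{F'})_{F'}$ for $q\in\HH$. So our schemes of these types pass the patch test.

\begin{theorem}[Sharpness]\label{th:lower}
Let $A_T$ pass the patch test.
\begin{enumerate}
\item We have $m\ge N-JM$. Thus $m\ge N$ if $T$ is a ball, and $m>M$ if $T$ is a half-ball.
\item If $A_T$ is symmetric, then $m\ge\frac12\rank\omega_F$.
\item For every $d\ge3$ and $k\ge0$ there are a convex polytope $D$, with $\{|x'|<1\}\subset D\subset(-1,1)^{d-1}$, and a polynomial $g$ such that, for all small $\varepsilon>0$, the top face $F$ of
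\[
 T=\{x'\in D,\ -1<x_d<\varepsilon g(x')\}
\]
satisfies $\frac12\rank\omega_F=\lfloor N/2\rfloor>M$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement follows from the injectivity of $I_T$ and the inequality $N>2M$.

For the second, define $\Phi:\HH\to\R^m$ by $\Phi p\cdot c=A_T(I_Tp,(c,0))$ for $c\in\R^m$. Since $\nabla p\cdot n_{TF_j}\in\PP^k(F_j)$, equation \eqref{eq:patch} gives
\[
 A_T(I_Tp,I_Tq)=\Phi p\cdot I_Fq+\sum_j(\nabla p\cdot n_{TF_j},q)_{F_j}.
\]
Exchange $p$ and $q$ and subtract. With $n_F=n_{TF}$, symmetry and Green's second identity on $T$ yield
\begin{equation}\label{eq:factor}
 \omega_F(p,q)=\Phi p\cdot I_Fq-\Phi q\cdot I_Fp .
\end{equation}
The right-hand side has rank at most $2m$.

We turn to the third statement, and first choose $D$. Let $X$ range over the homogeneous polynomial vector fields of degree $2k+1$ on $\R^{d-1}$. For a unit vector $\nu$, consider the linear condition
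\begin{equation}\label{eq:nu}
 X(x')\cdot\nu=0\qquad\text{for all }x'\perp\nu .
\end{equation}
The space of such fields is finite-dimensional. Hence there is a finite set $\mathcal N$ of unit vectors such that \eqref{eq:nu} for all $\nu\in\mathcal N$ implies \eqref{eq:nu} for all $\nu$. Add to $\mathcal N$ the coordinate vectors and their opposites, and let $D=\{x':x'\cdot\nu<1\ \forall\nu\in\mathcal N\}$. Each $\nu\in\mathcal N$ is the normal of a facet of $D$, because the point $\nu$ satisfies all the other constraints strictly.

For a polynomial $g$, let $\omega_\varepsilon$ be the form \eqref{eq:omega} on the graph of $\varepsilon g$ over $D$. It is a polynomial in $\varepsilon$, and $\omega_0(p,q)=(b(p),a(q))_D-(a(p),b(q))_D$ in the notation of Section \ref{sec:faces}. We have $\HH=\mathcal S\oplus\mathcal K$, where $\omega_0$ is nondegenerate on $\mathcal S$ and
\[
 \mathcal K=\ker\omega_0=\{q\in\HH:b(q)=0,\ a(q)\perp\PP^k(D)\}.
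\]
The field $G=q\nabla p-p\nabla q=(G',G_d)$ is divergence free, so
\[
 \frac{d}{d\varepsilon}\omega_\varepsilon(p,q)\Big|_{\varepsilon=0}=\int_D\big(g\,\partial_dG_d-G'\cdot\nabla g\big)=-\int_{\partial D}g\,G'\cdot\nu ,
\]
where $G$ is evaluated at $x_d=0$. Let $\gamma_g$ be the restriction of this skew form to $\mathcal K$. The Schur complement of $\omega_\varepsilon$ on $\mathcal K$ is $\varepsilon\gamma_g+O(\varepsilon^2)$. Hence, for small $\varepsilon>0$,
\begin{equation}\label{eq:rank}
 \rank\omega_\varepsilon\ge2M+\rank\gamma_g .
\end{equation}

Choose $g$ so that $\gamma_g$ has the largest possible rank. We claim that $\dim\ker\gamma_g\le1$. Suppose instead that the kernel contains linearly independent $p$ and $q$. Then $\gamma_{g_1}(p,q)=0$ for every polynomial $g_1$. Otherwise the same Schur complement argument would give $\rank(\gamma_g+t\gamma_{g_1})>\rank\gamma_g$ for small $t\neq0$. By density of the polynomials, $G'\cdot\nu=0$ on every facet, and therefore on the hyperplane containing it.

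Let $P$ and $Q$ be the homogeneous parts of degree $k+1$ of $a(p)$ and $a(q)$. They are linearly independent, because a nonzero polynomial orthogonal to $\PP^k(D)$ cannot have degree at most $k$. The part of degree $2k+1$ of $G'(\cdot,0)$ is $X=Q\nabla P-P\nabla Q$. Letting $x'$ tend to infinity within each facet hyperplane, we see that $X$ satisfies \eqref{eq:nu} for $\nu\in\mathcal N$, and so for all $\nu$. Thus $X(x')$ is parallel to $x'$. Euler's identity gives $X(x')\cdot x'=0$, so $X=0$. Then $P/Q$ is constant on an open set, which is a contradiction.

By the claim and \eqref{eq:rank}, $\rank\omega_\varepsilon\ge N-1$. The rank is even, so it equals $2\lfloor N/2\rfloor$. Finally, $N-2M=\binom{k+d-1}{d-2}\ge2$ when $d\ge3$.
\end{proof}

\begin{remark}
On the faces in the third statement, any two of the following properties can be had, by types B, C and D, but not all three: symmetry, the patch test, and $M$ unknowns. The consistency defect of order $\varepsilon$ in type D is also unavoidable. Suppose that $A_T$ is symmetric and that \eqref{eq:patch} holds up to an error $\sigma\|q\|(\sum_j\|v_j\|_{F_j}^2)^{1/2}$. Then \eqref{eq:factor} holds up to $C\sigma\|p\|\|q\|$. The Schur complement above shows that $\omega_\varepsilon$ has $2\lfloor N/2\rfloor$ singular values of size at least $c\varepsilon$, with $c$ and $C$ independent of $\varepsilon$. So $m<\lfloor N/2\rfloor$ forces $\sigma\ge c\varepsilon/C$.
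\end{remark}

\begin{remark}
Theorem \ref{th:lower} concerns schemes that keep the usual unknowns and fluxes on planar faces. It does not apply to global constructions that also modify these, such as that of \cite{P}.
\end{remark}

\section{Implementation}\label{sec:impl}

A face structure is computed once per face, from the $L^2(F)$ products of the traces and fluxes of a basis of $\HH_{T_F}$ and of the polynomials $\psi_i$. One solves the small systems in Lemma \ref{lem:iso} and \eqref{eq:oblique}, and stores $\Sigma_F$ in the finite-rank form \eqref{eq:Sigma}. For $d=2$ the maximal isotropic subspace in type B is $Y$ itself, since both have codimension $k+1$. Only points and normals of $F$ are needed, so the quadrature rules of \cite[Section 5]{Y} can be used. The condensed system couples the same faces as in the usual HHO method.

The analysis assumes exact integration, and we report no numerical tests. We have not tracked the dependence of $\varepsilon_0$ or of the other constants on $k$. For $d\ge3$, we do not know whether the symmetric types B and D extend to faces whose base $D$ is not shape regular. Such faces are covered by type A and, if their slope is small, by Remark \ref{rem:shape}.

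\end{document}
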